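\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem*{LiftTh}{Lifting Theorem}
\newtheorem*{WLemma}{Word Lemma}
\newtheorem*{Cor}{Corollary}
\newtheorem*{PrimSt}{Statement on primitive radicals}
\newtheorem*{SemiSt}{Statement on semisimple radicals}
\newtheorem*{Known}{Theorem}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bH}{\overline{H}}
\newcommand{\hH}{\widehat{H}}

\title{Strong verbal closedness of a finitely generated acylindrically hyperbolic group is decided by a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazhuga proved that nontrivial free products are strongly verbally closed, and Bogopolski extended this to acylindrically hyperbolic groups without nontrivial finite normal subgroups. We allow an arbitrary finite radical $K$. We prove that a finitely generated acylindrically hyperbolic group $H$ is strongly verbally closed if and only if the centre of $K$ has an $H$-invariant direct complement in its centraliser and an explicitly constructed finite group $\hH$ is strongly verbally closed. Conversely, the question for every finite group arises in this way. For two classes of radicals we obtain explicit criteria.

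\medskip\noindent
{\bf Keywords:} verbally closed subgroups, algebraically closed subgroups, retracts, acylindrically hyperbolic groups, finite radical.
\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a group $G$. One calls $H$ \emph{verbally closed} in $G$ \cite{MR14} if every element of $H$ that is a value of a word $u(z_1,\dots,z_m)$ in $G$ is also a value of $u$ in $H$. One calls $H$ \emph{algebraically closed} in $G$ if every finite system of equations with coefficients in $H$ that is solvable in $G$ is solvable in $H$. Finally, $H$ is a \emph{retract} of $G$ if some homomorphism $G\to H$ is the identity on $H$. Each of these properties implies the previous one. A group is \emph{strongly verbally closed} \cite{Mazh18} if it is algebraically closed in all overgroups in which it is verbally closed.

Free groups have this property \cite{KM18}, and so do virtually free groups without nontrivial finite normal subgroups, the infinite dihedral group among them \cite{KMM18}. The next step was the following.

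\begin{Known}[Mazhuga \cite{Mazh19}]
Every nontrivial free product is strongly verbally closed.
\end{Known}

Apart from the infinite dihedral group, nontrivial free products are \emph{acylindrically hyperbolic}: they admit non-elementary acylindrical actions on hyperbolic spaces \cite{Osin16}. An acylindrically hyperbolic group has a largest finite normal subgroup, its \emph{finite radical} \cite[Theorem 2.24]{DGO17}. For a free product this radical is trivial.

\begin{Known}[Bogopolski {\cite[Theorem C]{Bog19}}; see also \cite{Bog22}]
Every acylindrically hyperbolic group with trivial finite radical is strongly verbally closed.
\end{Known}

The hypothesis on the radical cannot simply be dropped \cite{Bog22}. Necessary conditions for strong verbal closedness, concerning centres and finite normal subgroups, were found by Klyachko, Miroshnichenko and Olshanskii \cite{KMO23}, by Denissov \cite{Den24}, and by Denissov and Klyachko \cite{DK}. Our aim is a necessary and sufficient condition with no restriction on the radical.

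Let $H$ be a finitely generated acylindrically hyperbolic group with finite radical $K$. Suppose that
\begin{equation}\label{split}
C_H(Z(K))=Z(K)\times D\quad\text{for some normal subgroup $D$ of $H$.}
\end{equation}
Put $N_0=D\cap C_H(K)$. This is a normal subgroup of finite index, and $N_0\cap K=1$. Let $\mathfrak V$ be the variety generated by the finite group $H/[N_0,N_0]N_0^{|K|}$, and let $\mathfrak V(H)$ be the corresponding verbal subgroup. Then $Q=H/\mathfrak V(H)$ is a finite group containing $K$. Define
\begin{equation}\label{hat}
P=Q/K,\qquad S_1=A_{\ell_1}\wr P,\qquad S=A_{\ell_2}\wr S_1,\qquad \hH=S\times_PQ .
\end{equation}
Here the wreath products are regular, $A_\ell$ is the alternating group, and $\ell_1>\max(|Q|,4)$ and $\ell_2>3|S_1|$ are primes. The group $\hH$ is finite. The following theorem holds for any choice of $D,\ell_1,\ell_2$.

\begin{MainTh}
A finitely generated acylindrically hyperbolic group $H$ is strongly verbally closed if and only if it satisfies \eqref{split} and the finite group $\hH$ is strongly verbally closed.
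\end{MainTh}

If $H$ is given by a finite presentation, together with $K$ and the action on $K$, then \eqref{split} can be checked and $\hH$ can be computed. Finite groups cannot be eliminated from the answer, because a finite group $Q$ is strongly verbally closed exactly when $Q\times F_2$ is (Lemma~\ref{product}). Hence we obtain the following.

\begin{Cor}
The problems of deciding strong verbal closedness for finite groups, for finitely generated virtually free groups that are not virtually cyclic, and for finitely generated acylindrically hyperbolic groups reduce to one another.
\end{Cor}

We do not classify the finite strongly verbally closed groups, and so we fall short of an explicit list. For the following two classes of radicals we do give explicit conditions. Finite generation is assumed only where it is stated.

\begin{PrimSt}
Let $H$ be acylindrically hyperbolic. Suppose that its finite radical $K$ contains a minimal normal subgroup $M$ of $H$ with $C_K(M)\le M$.
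\begin{enumerate}
\item[a)] If $M$ is nonabelian, then $H$ is strongly verbally closed.
\item[b)] If $M$ is abelian and $H$ is finitely generated, then $H$ is strongly verbally closed if and only if $C_H(M)=M\times D$ for some normal subgroup $D$ of $H$.
\end{enumerate}
\end{PrimSt}

Now let $K=M_1\times\dots\times M_r$, where the $M_j$ are nonabelian minimal normal subgroups of $H$. Put $Q_j=H/C_H(M_j)$ and regard $M_j$ as a subgroup of $Q_j$. Call an isomorphism $Q_i\to Q_j$ \emph{compatible} if, for every $x\in H$, it takes the image of $x$ in $Q_i$ to an element congruent modulo $M_j$ to the image of $x$ in $Q_j$. Let $n_j$ be the number of indices $i$ for which such an isomorphism exists. Let $\omega_j$ be the number of orbits on $M_j$ of the group of compatible automorphisms of $Q_j$.

\begin{SemiSt}
Let $H$ be acylindrically hyperbolic with finite radical $K$ as above. Suppose that no $M_j$ is a direct factor of $H$ and that no $Q_i$ is isomorphic to a proper section of any $Q_j$.
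\begin{enumerate}
\item[a)] If $n_j<\omega_j$ for all $j$, then $H$ is strongly verbally closed.
\item[b)] If for some $j$ either $n_j>\omega_j$, or $n_j=\omega_j$ and $Q_j$ splits over $M_j$, then $H$ is not strongly verbally closed.
\end{enumerate}
\end{SemiSt}

For example, let an acylindrically hyperbolic group $B$ with trivial finite radical act on each factor of $A_5^k$ through one epimorphism onto the group generated by a transposition. Then $n_j=k$ and $\omega_j=4$. So $A_5^k\rtimes B$ is strongly verbally closed if and only if $k\le3$.

The positive results all rest on the next theorem. For a finite normal subgroup $K$ of $H$, write $\bH=H/K$ and $\bar h=hK$. If $H\le G$, a \emph{retraction modulo $K$} is a homomorphism $G\to\bH$ extending $H\to\bH$. We call $G$ \emph{finitely presented over $H$} if it is obtained from $H$ by adding finitely many generators and relations.

\begin{LiftTh}
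Let $H$ be an acylindrically hyperbolic group with finite radical $K$. Let $G$ be finitely presented over $H$, and let $H$ be verbally closed in $G$. If $u(g_1,\dots,g_m)=h\in H$ with $g_l\in G$, then there are a retraction $\rho$ modulo $K$ and elements $y_l\in H$ such that
\[
u(y_1,\dots,y_m)=h\qquad\text{and}\qquad \bar y_l=\rho(g_l)\quad(l=1,\dots,m).
\]
\end{LiftTh}

For $K=1$ this gives Bogopolski's theorem. We deduce it from the theorem of Andr\'e and Fruchter on formal solutions \cite{AF22} and the following lemma.

\begin{WLemma}
Let $B$ be a group, $x_0,\dots,x_n\in B$, and $e\ge2$. There are words $Y_2,\dots,Y_r$ in the variables $z_0,\dots,z_n,t_1,t_2,t_3$ and an integer $\nu\equiv1\pmod e$ with the following property. Put
\begin{equation}\label{W}
W(\underline z,\underline t)=(z_0t_1^et_2^e)^{\nu}\,Y_2^{\nu e}\,Y_3^{\nu e^2}\cdots Y_r^{\nu e^{r-1}}.
\end{equation}
Then every solution of $W(\underline z,\underline t)=W(\underline x,\underline a)$ in $B*F(a_1,a_2,a_3)$ is conjugate to $(\underline x,\underline a)$ by a power of the right-hand side.
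\end{WLemma}

Words with such a uniqueness property go back to Ivanov \cite{Iva98} and Lee \cite{Lee02}, and they are the main tool of \cite{Mazh19,Bog22}. What we need in addition is that $W$ coincides with $z_0$ in groups of exponent $e$. This lets one equation control both $\bH$ and $K$.

Section~2 collects auxiliary facts. Section~3 proves the Word Lemma and the Lifting Theorem. The proof of the Main Theorem occupies Sections~4 and~5, and the two Statements are proved in Section~6.

\medskip
{\bf Notation.} We write $x^y=y^{-1}xy$ and $\underline x$ for a tuple. The centre of $X$ is $Z(X)$, and $C_H(X)$ is the centraliser of $X$ in $H$. The subgroup generated by all $k$th powers of elements of $N$ is $N^k$. The fibre product of $X$ and $Y$ over a common quotient $P$ is $X\times_PY$. If $N$ and $K$ are normal in $H$ and $N\cap K=1$, we identify $H$ with $H/K\times_{H/NK}H/N$. An ultrapower of $H$ is denoted by $H^*$. If $K$ is finite, then $K^*=K$ and $H^*/K=\bH^*$.

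\section{Auxiliary definitions and statements}

The first lemma is standard.

\begin{Lemma}\label{standard}
\begin{enumerate}
\item[a)] A group $H$ is strongly verbally closed if and only if it is a retract of every group that is finitely presented over $H$ and contains $H$ as a verbally closed subgroup.
\item[b)] If $H$ is algebraically closed in $G$, then the diagonal embedding of $H$ into some ultrapower $H^*$ extends to a homomorphism $G\to H^*$.
\item[c)] If $H$ is verbally closed in $G$, then $H\cap\mathfrak V(G)=\mathfrak V(H)$ for every variety $\mathfrak V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
a) Let $H$ be verbally closed in $G'$, and let $\Sigma$ be a finite system solvable in $G'$. The group $G=\langle H,\underline z\mid\Sigma\rangle$ maps to $G'$ identically on $H$. So $H$ embeds in $G$ and is verbally closed there. The solutions of $\Sigma$ in $H$ correspond to the retractions $G\to H$. This gives both implications.

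b) Each finite part of the multiplication table of $G$ is a system over $H$ that is solvable in $H$. Combine these solutions along an ultrafilter on the directed set of finite parts.

c) Each element of $\mathfrak V(G)$ is a value of a single law of $\mathfrak V$.
\end{proof}

\begin{Lemma}\label{product}
Let $Q$ be finite and $Z(B)=1$. Then $Q\times B$ is strongly verbally closed if and only if both $Q$ and $B$ are.
\end{Lemma}

\begin{proof}
If $Q$ is verbally closed in $\Gamma$, then $Q\times B$ is verbally closed in $\Gamma\times B$. Projecting solutions to $Q$ proves necessity for $Q$, and the same argument applies to $B$.

Conversely, let $G$ be finitely presented over its verbally closed subgroup $Q\times B$. Both factors are verbally closed in $G$, and $G$ is finitely presented over $B$. Lemma~\ref{standard} gives retractions $r_Q$ and $r_B$ onto the factors. We have $r_B(Q)\le Z(B)=1$ and $r_Q(B)\le Z(Q)$. So $(r_Q,r_B)$ restricts to the automorphism $(q,b)\mapsto(q\,r_Q(b),b)$ of $Q\times B$. Composing with its inverse gives a retraction.
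\end{proof}

We use the following special case of \cite[Theorem 1.11]{AF22}, in which there are no inequations and the new letters centralise the radical.

\begin{Known}[Andr\'e--Fruchter]
Let $H$ be an acylindrically hyperbolic group with finite radical $K$. Let $\Sigma(\underline t,\underline z)$ be a finite system of equations with coefficients in $H$, where $\underline t=(t_1,\dots,t_p)$. Suppose that for every value of $\underline t$ in $H$ the system has a solution $\underline z$ in $H$. Then $\Sigma(\underline a,\underline z)$ has a solution in $H*_K\bigl(K\times F(a_1,\dots,a_p)\bigr)$.
\end{Known}

For a group $H$ with a finite normal subgroup $K$ we consider two properties.
\begin{enumerate}
\item[(L)] The conclusion of the Lifting Theorem holds for $H$ and $K$.
\item[(P)] Let $L\not\le K$ be a normal subgroup of finite index in $H$, and let $\bH^*$ be an ultrapower. Then $\overline L$ has trivial centraliser in $\bH^*$. Moreover, suppose that $\rho_1,\dots,\rho_t\colon L\to\bH^*$ are homomorphisms with pairwise commuting images, that they are equivariant under conjugation by $H$, and that $\rho_1(x)\cdots\rho_t(x)=\bar x$ for all $x\in L$. Then all but one of them are trivial.
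\end{enumerate}

\begin{Lemma}\label{prime}
An acylindrically hyperbolic group with its finite radical satisfies {\rm(P)}.
\end{Lemma}

\begin{proof}
The group $\bH$ is acylindrically hyperbolic with trivial finite radical \cite[Lemma 5.10]{Hull16}. Hence it has a loxodromic element $c$ with $E(c)=\langle c\rangle$ \cite[Lemma 4.4]{Bog19}. Here $E(c)$ consists of the elements that conjugate some nontrivial power of $c$ into $\langle c\rangle$. Take $g\in\bH\setminus\langle c\rangle$. No nontrivial power of $c$ commutes with a nontrivial power of $c^g$.

Choose $x\in L$ such that $\bar x$ is a nontrivial power of $c$. The following statement holds in $\bH$, and therefore in $\bH^*$:
\[
[p,\bar x]=[p',\bar x^g]=[p,p']=1\quad\Longrightarrow\quad p=1\ \text{ or }\ p'=1 .
\]
With $p=p'$, it shows that $\langle\bar x,\bar x^g\rangle$ has trivial centraliser.

By equivariance we may apply the statement to $p=\rho_i(x)$ and $p'=\rho_j(x)^g$ for $i\ne j$. So $\rho_i(x)\neq1$ for only one $i$. Then $\rho_i(L)$ contains $\bar x$ and $\bar x^g$. The other images centralise these two elements and are trivial.
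\end{proof}

The next lemma is a form of the classical argument that groups with nonabelian monolith are critical (see \cite[53.44]{Neu67} and \cite[Theorem 1]{KMO23}). Let a free group $F$ of finite rank map onto $G$, and let $H\le G$. Let $M$ be a finite nonabelian minimal normal subgroup of $H$, and put $S=H/C_H(M)$. Call a homomorphism $\varphi$ from $F$ to a finite group \emph{$M$-essential} if the image of $\ker\varphi$ in $G$ does not contain $M$.

\begin{Lemma}\label{support}
\begin{enumerate}
\item[a)] If $\varphi\colon F\to Y$ is $M$-essential, then $S$ is a section of $Y$. If also $|Y|\le|S|$, then $\varphi$ factors through $G$, and its restriction to $H$ induces an isomorphism $S\to Y$.
\item[b)] Given finitely many homomorphisms that are not $M$-essential, each $m\in M$ is the image of a word lying in all their kernels.
\end{enumerate}
\end{Lemma}

\begin{proof}
a) Let $U$ be the image of $\ker\varphi$ in $G$. Then $U\cap M=1$, so $U\cap H\le C_H(M)$. Thus $S$ is a quotient of $HU/U\le G/U$, and $G/U$ is a quotient of $\varphi(F)\le Y$. If $|Y|\le|S|$, then all these groups have the same order.

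b) The iterated commutator of the kernels lies in each kernel. Its image contains $M$, because $M=[M,M]$.
\end{proof}

\section{Proofs of the Word Lemma and the Lifting Theorem}

Put $\Lambda=B*F(a_1,a_2,a_3)$. Each element of $\Lambda$ has a unique reduced form $b_0\lambda_1b_1\cdots\lambda_mb_m$. Here $b_i\in B$, the \emph{letters} $\lambda_i$ belong to $\{a_l^{\pm1}\}$, and $b_i\ne1$ whenever $\lambda_{i+1}=\lambda_i^{-1}$. We call $\lambda_1\cdots\lambda_m$ the \emph{spelling}. Cyclically reduced elements with $m\geq1$ are conjugate exactly when their cyclic forms coincide.

The group $\Lambda$ acts on the Bass--Serre tree with vertices $gB$ and oriented edges $gB\to ga_lB$ labelled $a_l$. The action is free on edges and preserves labels and orientations. The translation length $\|g\|$ is the number of letters in a cyclically reduced conjugate of $g$. We use two consequences of freeness on edges.
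\begin{itemize}
\item If the axes of hyperbolic elements $g,g'$ share a segment longer than $\|g\|+\|g'\|$, then they coincide. Indeed, a commutator of $g^{\pm1}$ and $g'^{\pm1}$ then fixes an edge.
\item If the spelling of $g$ is a nonempty positive word that is not a proper power, then the stabiliser of the axis of $g$ is $\langle g\rangle$. Indeed, this stabiliser acts faithfully by translations preserving the labels.
\end{itemize}

\begin{proof}[Proof of the Word Lemma]
Put $Y_1=z_0t_1^et_2^e$ and $Y_r=t_3$. Let $Y_2,\dots,Y_{r-1}$ be the words
\[
t_1,\quad t_2,\quad t_1t_2,\quad t_1t_3,\quad t_2t_3,\qquad t_l\,t_{l+1}^{\,e+i+1}\,t_l\,z_i\quad(0\le i\le n,\ \ l\in\mathbb Z/3\mathbb Z).
\]
Put $c_j=Y_j(\underline x,\underline a)$. The spellings of the $c_j$ are positive, are not proper powers, and are pairwise different as cyclic words. Call the translates of the axis of $c_j$ the \emph{$j$-lines}. Each is oriented by its edges. No line is both an $i$-line and a $j$-line for $i\ne j$. Two different lines share at most $C=2\max_j\|c_j\|$ edges, and each edge lies on finitely many lines. Fix a multiple $k>2C$ of $e^r$, and fix $\nu>24rk$ with $\nu\equiv1\pmod e$.

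\smallskip
\emph{Step 1: counting functions.} We use a variant of the counting quasimorphisms of Brooks \cite{Bro81}. Fix $i$ and put $\kappa=k\|c_i\|$. For vertices $p,p'$ define
\[
f(p,p')=\sum_{Y}\pm\left\lfloor\frac{|Y\cap[p,p']|}{\kappa}\right\rfloor .
\]
The sum is over all $i$-lines $Y$, and the sign is $+$ when $[p,p']$ runs along $Y$ in the positive direction. The function $f$ is invariant and antisymmetric. We claim that
\[
|f(p,p')+f(p',p'')+f(p'',p)|\le3 .
\]
Consider the tripod spanned by $p,p',p''$. A line that shares edges with at most one leg contributes $0$. Any other line passes through the centre and meets two legs in segments of lengths $\alpha$ and $\beta$. It contributes
\[
\pm\bigl(\lfloor(\alpha+\beta)/\kappa\rfloor-\lfloor\alpha/\kappa\rfloor-\lfloor\beta/\kappa\rfloor\bigr)\in\{0,\pm1\}.
\]
A nonzero contribution requires $\max(\alpha,\beta)\ge\kappa/2>C$. For each leg, at most one line contains its first $C+1$ edges. The claim follows.

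Hence $q_i(g)=\lim_{s\to\infty}f(p,g^sp)/s$ exists, is independent of $p$, and differs from $f(p,gp)$ by at most $3$. It is invariant under conjugation and satisfies
\[
q_i(g^s)=s\,q_i(g),\qquad |q_i(gg')-q_i(g)-q_i(g')|\le12 .
\]
Computing with $p$ on the axis gives $q_i(c_i)=1/k$, and $q_i(c_j)=0$ for $j\ne i$.

If $g$ is not conjugate to a nontrivial power of $c_i$, then $q_i(g)\in\mathbb Z$. For elliptic $g$ the value is $0$. For hyperbolic $g$ the axis is not an $i$-line. The $i$-lines sharing an edge with it meet it in bounded segments, and they form finitely many free $\langle g\rangle$-orbits. Each orbit contributes an integer to $q_i(g)$.

\smallskip
\emph{Step 2: conjugacy classes.} Let $(\underline y,\underline s)$ be a solution, and put $d_j=Y_j(\underline y,\underline s)$. Applying $q_i$ to the equality $\prod_jd_j^{\nu e^{j-1}}=\prod_jc_j^{\nu e^{j-1}}$, we get
\[
\Bigl|\sum_je^{j-1}kq_i(d_j)-e^{i-1}\Bigr|\le\frac{24rk}{\nu}<1 .
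\]
The expression between the bars is an integer, so
\begin{equation}\label{count}
\sum_je^{j-1}kq_i(d_j)=e^{i-1}.
\end{equation}
The terms with $j>i$ are divisible by $e^i$. So are the terms in which $d_j$ is not conjugate to a nontrivial power of $c_i$, since $e^i$ divides $k$. Therefore there is an index $j(i)\le i$ such that $d_{j(i)}$ is conjugate to a nontrivial power of $c_i$. The map $i\mapsto j(i)$ is injective, so $j(i)=i$ for all $i$. Now \eqref{count} reads $kq_i(d_i)=1$. Thus $d_i$ is conjugate to $c_i$ for every $i$.

\smallskip
\emph{Step 3: a common conjugator.} Suppose that $l\ne l'$ and that $a_l\,a_{l'}^{\,g}$ is conjugate to $a_la_{l'}$. We claim that $g\in\langle a_{l'}\rangle\langle a_l\rangle$. Replace $g$ by an element of $\langle a_{l'}\rangle g\langle a_l\rangle$ with the least number $m$ of letters. Then $a_lg^{-1}a_{l'}g$ is cyclically reduced and has $2m+2$ letters. So $m=0$, and comparing cyclic forms gives $g=1$.

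After conjugating the tuple $(\underline y,\underline s)$, we may therefore assume that $s_1=a_1$ and $s_2=a_2$. The words $t_1t_3$ and $t_2t_3$ show that $s_3$ is conjugate to $a_3$ both by a power of $a_1$ and by a power of $a_2$. Hence $s_3=a_3$.

Put $p_l=a_la_{l+1}^{e+i+1}a_l$. Then $p_ly_i$ is conjugate to $p_lx_i$ for $l=1,2,3$. If $y_i\notin B$, choose $l$ so that $a_l^{-1}$ is neither the first nor the last letter of $y_i$. Then $p_ly_i$ is cyclically reduced and has more letters than $p_lx_i$, which is impossible. So $y_i\in B$. Since $p_l$ is not a proper power, comparing cyclic forms gives $y_i=x_i$.

Thus the original solution is $(\underline x,\underline a)^g$ for some $g$, and $g$ commutes with $W(\underline x,\underline a)$. The cyclic spelling of $W(\underline x,\underline a)$ is positive. It has exactly one run of the letter $a_3$ of length at least $\nu$, since all other runs of $a_3$ have length at most $e+n+1$. So it is not a proper power, and $g$ is a power of $W(\underline x,\underline a)$.
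\end{proof}

\begin{proof}[Proof of the Lifting Theorem]
Put $e=2|K|\,|\Aut K|$. For $x,x'\in H$ we have
\begin{equation}\label{power}
\bar x=\bar x'\quad\Longrightarrow\quad x^e=x'^e .
\end{equation}
Indeed, the $|\Aut K|$th powers of $x$ and $x'$ centralise $K$ and differ by an element of $K$.

Fix a finite presentation of $G$ over $H$, and express each $g_l$ through its generators and elements of $H$. Append to $\underline g$ these generators and all elements of $H$ occurring in the relations or in the expressions. We obtain a system
\[
w_i(\underline z)=h_i\quad(i=0,\dots,n),\qquad w_0=u,\quad h_0=h,
\]
in which the $w_i$ have no coefficients and $h_i\in H$. The equations with $i\ge1$ record the values of the appended elements of $H$, the relations, and the expressions. The system is satisfied by $\underline g$. Each solution of $w_i(\underline z)=\bar h_i$ $(i=0,\dots,n)$ in $\bH$ has the form $\rho(\underline g)$ for a retraction $\rho$ modulo $K$.

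Take the word $W$ of the Word Lemma for $B=\bH$ and $x_i=\bar h_i$. For every triple $\underline a$ of elements of $H$, the equation
\begin{equation}\label{one}
W\bigl(\underline w(\underline z),\underline t\bigr)=W(\underline h,\underline a)
\end{equation}
has the solution $(\underline g,\underline a)$ in $G$. So it has a solution in $H$. By the Andr\'e--Fruchter theorem, \eqref{one} has a solution $(\underline y,\underline s)$ in $H*_K(K\times F(a_1,a_2,a_3))$, where now the $a_l$ are the free generators.

The quotient of this amalgam by $K$ is $\bH*F(a_1,a_2,a_3)$. By the Word Lemma, after conjugating the solution by a power of $W(\underline h,\underline a)$, we have $w_i(\underline y)\equiv h_i$ and $s_l\equiv a_l$ modulo $K$. Apply the retraction of the amalgam onto $H$ that kills the $a_l$. We obtain tuples $\underline y,\underline s$ in $H$ with
\[
w_i(\underline y)\equiv h_i \pmod K,\qquad s_l\in K,\qquad W\bigl(\underline w(\underline y),\underline s\bigr)=W(\underline h,1,1,1).
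\]
The congruences provide the retraction $\rho$ modulo $K$. By \eqref{power}, we have $s_l^e=1$, and each factor $Y_j^{\nu e^{j-1}}$ of \eqref{W} with $j\ge2$ takes the same value on both sides. Hence $u(\underline y)^\nu=h^\nu$. Since $e$ divides $\nu-1$, \eqref{power} also gives $u(\underline y)^{\nu-1}=h^{\nu-1}$. Therefore $u(\underline y)=h$.
\end{proof}

\section{Proof of the Main Theorem, part I}

In this section we prove that \eqref{split} is necessary, and we translate the problem into one about the finite pair $(Q,K)$. The first lemma adapts the proof of the centre theorem in \cite{KMO23} (see also \cite{Den24}), including its use of Chevalley's theorem.

\begin{Lemma}\label{centre}
Let $H$ be a strongly verbally closed acylindrically hyperbolic group with finite radical $K$. Let $B\le K$ be an abelian normal subgroup of $H$, and put $L=C_H(B)$. Then $Z(L)\le K$, and $L=Z(L)\times D$ for some normal subgroup $D$ of $H$.
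\end{Lemma}

\begin{proof}
By (P), the group $Z=Z(L)$ lies in $K$. Fix a prime $p$ and identify $C=\{z\in Z: z^p=1\}$ with $\mathbb F_p^d$. Put $k=2^{|K|}+1$ and $X=\mathbb F_p^n\setminus\{0\}$, where $n>dk(p-1)$. Let $R\le C^X$ consist of the maps given by polynomials of degree at most $k(p-1)$ without constant term. By Chevalley's theorem \cite{Che35}, polynomials without constant term whose degrees sum to less than $n$ have a common zero in $X$. So each element of $R$ has a trivial coordinate.

Let $E\le H^X$ consist of the tuples whose coordinates are all congruent modulo $L$. It acts on $C^X$ by the same linear map in each coordinate, so $R$ is normal in $E$. The diagonal copy of $H$ embeds in $E/R$ and is verbally closed there. Indeed, lift a solution of $u=h$ to $E$ and take a coordinate in which the error from $R$ is trivial.

By Lemma~\ref{standard}b) there is a homomorphism $\rho\colon E\to H^*$ that kills $R$ and is the identity on $H$. Its restrictions to the coordinate copies of $L$ are equivariant homomorphisms $\rho_x\colon L\to H^*$ for $x\in X$. Their images commute pairwise, and their product is the identity map of $L$.

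By (P), we have $\rho_x(L)\le K$ for all $x$ except one, say $x_0$. Let $J$ consist of $x_0$ and those $x$ for which $\rho_x(L)$ is nonabelian. Commuting nonabelian subgroups are distinct, so $|J|\le k$. For $x\notin J$, the group $\rho_x(L)\le K$ commutes with all the images, and hence with $L$. In particular it centralises $B$, so it lies in $L$. Thus $\rho_x(L)\le Z$.

For $x\in J$ choose a linear form $\lambda_x$ with $\lambda_x(x)\ne0$, and put $f=1-\prod_{x\in J}(1-\lambda_x^{p-1})$. Represent the values of $f$ by integers. The map
\[
\pi_p\colon L\to Z,\qquad \pi_p(l)=\prod_{x\notin J}\rho_x(l)^{1-f(x)},
\]
is an equivariant homomorphism. For $z\in C$ the tuple $(z^{f(x)})_{x\in X}$ lies in $R$, and $f=1$ on $J$. Hence $\pi_p(z)=z$.

Compose $\pi_p$ with the projection onto the $p$-part of $Z$, and multiply the resulting maps over the primes dividing $|Z|$. We get an equivariant homomorphism $L\to Z$ that is injective on $Z$. Its kernel is the required $D$.
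\end{proof}

Let $Q$ be a finite group, $K$ a normal subgroup, and $P=Q/K$. Consider a finite group $\Gamma\ge Q$ together with a nonempty set $\Theta$ of homomorphisms $\Gamma\to P$ extending $Q\to P$. We call $(\Gamma,\Theta)$ an \emph{obstruction} for $(Q,K)$ if the following two conditions hold.
\begin{enumerate}
\item[(O1)] Whenever $u(\gamma_1,\dots,\gamma_m)=q\in Q$ with $\gamma_l\in\Gamma$, there are $\theta\in\Theta$ and $y_l\in Q$ such that $u(\underline y)=q$ and $y_lK=\theta(\gamma_l)$ for all $l$.
\item[(O2)] No retraction $\Gamma\to Q$ induces a member of $\Theta$.
\end{enumerate}

\begin{Lemma}\label{obstruction}
Let $H$ be a finitely generated group with a finite normal subgroup $K$, satisfying {\rm(L)} and {\rm(P)}. Let $N_0$ be a normal subgroup of finite index with $N_0\cap K=1$. Let $\mathfrak V$ be a variety generated by a finite group, and suppose that $N=\mathfrak V(H)$ satisfies
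\[
1\ne N\le[N_0,N_0]N_0^{|K|}.
\]
Put $Q=H/N$. Then $H$ is strongly verbally closed if and only if $(Q,K)$ has no obstruction.
\end{Lemma}

\begin{proof}
A variety generated by a finite group is locally finite \cite[15.71]{Neu67}, so $Q$ is finite. Put $P=Q/K$, $Q_0=H/N_0$ and $P_0=Q_0/K$. Then
\[
H=\bH\times_PQ=\bH\times_{P_0}Q_0,\qquad Q=P\times_{P_0}Q_0 .
\]

\emph{Suppose that there is no obstruction.} Let $G$ be finitely presented over its verbally closed subgroup $H$. The group $\Gamma=G/\mathfrak V(G)$ is finite, and it contains $Q$ by Lemma~\ref{standard}c). Since $P\in\mathfrak V$, every retraction $G\to\bH$ modulo $K$ induces a homomorphism $\Gamma\to P$. Let $\Theta$ be the set of homomorphisms obtained in this way. It is nonempty by (L).

An equality $u(\underline\gamma)=q$ lifts to an equality $u(\underline g)\,v(\underline g')=h$ in $G$, where $v$ is a law of $\mathfrak V$ in further variables. Apply (L) to the word $uv$ and reduce modulo $N$. This proves (O1).

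So (O2) fails. Some retraction $\Gamma\to Q$ then induces the same map to $P$ as some retraction $G\to\bH$ modulo $K$. Together they define a retraction $G\to\bH\times_PQ=H$. By Lemma~\ref{standard}a), $H$ is strongly verbally closed.

\smallskip
\emph{Suppose that $(\Gamma,\Theta)$ is an obstruction.} Put
\[
G=\bigl\{(\gamma,(x_\theta)_{\theta\in\Theta})\in\Gamma\times\bH^{\,\Theta}:\ \theta(\gamma)\text{ and }x_\theta\text{ have the same image in }P_0\text{ for all }\theta\bigr\},
\]
and embed $H$ by $h\mapsto(hN,\bar h,\dots,\bar h)$.

Let $u(\underline g)=h\in H$, where $g_l=(\gamma_l,(x_{l,\theta}))$. Apply (O1) to $u(\underline\gamma)=hN$ to get $\theta$ and $\underline y$. The pairs formed by $x_{l,\theta}$ and the image of $y_l$ in $Q_0$ belong to $\bH\times_{P_0}Q_0=H$, and they solve $u=h$. Thus $H$ is verbally closed in $G$.

Assume that $H$ is algebraically closed in $G$. Let $\rho\colon G\to H^*$ be given by Lemma~\ref{standard}b), and let $\bar\rho$ be its reduction modulo $K$. For $n\in N_0$, let $n_\theta\in G$ have $\theta$-coordinate $\bar n$ and all other coordinates trivial. If $n\in N$, then $n=\prod_\theta n_\theta$. So by (P) there is $\theta_0$ with $\bar\rho(n_{\theta_0})=\bar n$ for all $n\in N$.

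Let $g\in G$ have $\theta_0$-coordinate $x$. Applying $\bar\rho$ to $n_{\theta_0}^{\,g}$, we see that $\bar\rho(g)$ and $x$ act in the same way on $\overline N$. By (P), $\bar\rho(g)=x$. In particular, $\rho(G)\le H$.

Let $\sigma\colon G\to Q_0$ be the reduction of $\rho$ modulo $N_0$. It maps the subgroup $\overline{N_0}{}^{\,\Theta}$ of $G$ into $K$, because $\bar\rho$ maps this subgroup into $\overline{N_0}$. This subgroup also commutes with $K\le H\le G$, so its image lies in $Z(K)$. Since $N\le[N_0,N_0]N_0^{|K|}$, the map $\sigma$ kills $\overline N{}^{\,\Theta}$.

The formula $\gamma\mapsto(\gamma,(\theta(\gamma))_\theta)$ defines a homomorphism
\[
\Gamma\to G/\overline N{}^{\,\Theta}\le\Gamma\times P^\Theta ,
\]
which sends $hN$ to the class of $h$. Composing it with $\sigma$ gives a homomorphism $\Gamma\to Q_0$ that extends $Q\to Q_0$ and agrees with $\theta_0$ in $P_0$. Together with $\theta_0$, it defines a retraction $\Gamma\to P\times_{P_0}Q_0=Q$ inducing $\theta_0$. This contradicts (O2). Hence $H$ is not strongly verbally closed.
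\end{proof}

\section{Proof of the Main Theorem, part II}

We now show that Lemma~\ref{obstruction} also applies to the finite group $\hH=S\times_PQ$ of \eqref{hat}. Regard $K$ as the subgroup $1\times K$, so that $\hH/K=S$. Let $\widehat N$ be the kernel of $\hH\to Q$, and let $M\le\widehat N$ be the base group of $S=A_{\ell_2}\wr S_1$. Then $M$ is a nonabelian minimal normal subgroup of $\hH$, and $C_{\hH}(M)=K$.

\begin{Lemma}\label{finite}
The group $\hH$ with its subgroup $K$ satisfies {\rm(P)} and {\rm(L)}.
\end{Lemma}

\begin{proof}
Every ultrapower of $S$ is $S$ itself. Every nontrivial normal subgroup of $S$ contains $M$, and $C_S(M)=1$. The images of the homomorphisms in (P) are pairwise commuting normal subgroups of $S$, so at most one is nontrivial. This proves (P).

For (L), let $G$ be finitely presented over its verbally closed subgroup $\hH$, and let $u(\underline g)=h\in\hH$. We may assume that $\underline g$ generates $G$. Let $F\to G$ be the corresponding epimorphism from a free group. Choose a positive integer $n\equiv1\pmod{|Q|}$ divisible by the $\ell_2$-part of $|S|$. Let $p$ be the image of $h^n$ in $S_1$, and let $d$ be the order of $p$.

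Write $M=\prod_{x\in S_1}M_x$, where $M_x\cong A_{\ell_2}$ and $tM_xt^{-1}=M_{tx}$ for $t\in S_1$. Let $m\in M$ and $h'=h^nm$. The element $(\bar h')^d$ lies in $M$, and its components have constant cycle type along each coset $\langle p\rangle x$. These types can be prescribed by the choice of $m$. Choose $m$ so that one coset has an $\ell_2$-cycle, while the others have products of pairwise different numbers of disjoint $3$-cycles. This is possible because $\ell_2>3|S_1|$. The order of $\bar h'$ is then divisible by $\ell_2$.

By Lemma~\ref{support}a), no homomorphism $F\to Q$ is $M$-essential. By Lemma~\ref{support}b), there is $v\in F$ with $v(\underline g)=m$ that is killed by all homomorphisms $F\to Q$ and by all homomorphisms $F\to S$ that are not $M$-essential. The equation $u^nv=h'$ is solvable in $G$, so it has a solution $\underline y$ in $\hH$.

Let $\varphi\colon F\to S$ be the homomorphism defined by $\underline y$ modulo $K$. If $\varphi$ were not $M$-essential, then $\bar h'=\varphi(u)^n$ would have order prime to $\ell_2$. So it is $M$-essential. By Lemma~\ref{support}a), it is induced by $\alpha\rho$, where $\rho\colon G\to S$ is a retraction modulo $K$ and $\alpha\in\Aut S$. Moreover, $\alpha(\bar h')=\varphi(u^nv)=\bar h'$.

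Let $\beta$ be the automorphism induced by $\alpha$ on $S_1=S/M$, and write $\alpha(M_x)=M_{\pi(x)}$. Then $\pi(tx)=\beta(t)\pi(x)$. The automorphism $\alpha$ fixes $(\bar h')^d$, and automorphisms of $A_{\ell_2}$ preserve cycle types. Hence $\pi(x)\in\langle p\rangle x$ for all $x$.

After conjugating $\underline y$ by a power of $h'$, we may assume that $\pi(1)=1$. Then $\pi=\beta$, so $\beta(x)x^{-1}\in\langle p\rangle$ for all $x\in S_1$. The elements $\beta(x)x^{-1}$ generate a normal subgroup of $S_1$, because
\[
\beta(tx)(tx)^{-1}=\beta(t)t^{-1}\cdot t\bigl(\beta(x)x^{-1}\bigr)t^{-1}.
\]
This subgroup is cyclic, and $S_1=A_{\ell_1}\wr P$ has no nontrivial abelian normal subgroups. Therefore $\beta=1$.

It follows that $\rho(g_l)$ and $y_l$ have the same image in $P$. So the pairs $y_l'=(\rho(g_l),\,y_l\widehat N)$ belong to $\hH$. Modulo $K$ we have $u(\underline y')=\rho(h)=\bar h$. Modulo $\widehat N$ we have
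\[
u(\underline y')\equiv u(\underline y)\equiv u(\underline y)^nv(\underline y)=h'\equiv h .
\]
Thus $u(\underline y')=h$, which proves (L).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $H$ is strongly verbally closed, and apply Lemma~\ref{centre} with $B=Z(K)$. Here $K\le L$ and $Z(L)\le K$, so $Z(L)=Z(K)$. Hence \eqref{split} holds.

Now assume \eqref{split}. The group $H$ satisfies (L) by the Lifting Theorem and (P) by Lemma~\ref{prime}. The subgroup $\mathfrak V(H)$ has finite index, so it is nontrivial, and it lies in $[N_0,N_0]N_0^{|K|}$. By Lemma~\ref{obstruction}, $H$ is strongly verbally closed if and only if $(Q,K)$ has no obstruction.

The variety $\mathfrak V$ is generated by $Q$. Every composition factor of $\widehat N$ is $A_{\ell_1}$ or $A_{\ell_2}$. These groups do not lie in $\mathfrak V$, since $\ell_1$ and $\ell_2$ do not divide $|Q|$. Hence $\mathfrak V(\hH)=\widehat N=[\widehat N,\widehat N]$. By Lemma~\ref{finite}, we may apply Lemma~\ref{obstruction} to $\hH$ with $N_0=N=\widehat N$. Since $\hH/\widehat N=Q$, the group $\hH$ too is strongly verbally closed if and only if $(Q,K)$ has no obstruction.
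\end{proof}

\section{Proofs of the Statements on primitive and semisimple radicals}

\begin{proof}[Proof of part a) of both Statements]
In both cases the minimal normal subgroups $M_1,\dots,M_r$ of $H$ that lie in $K$ are nonabelian. In the primitive case $r=1$. Put $Q_j=H/C_H(M_j)$. Then $Z(K)=1$, and $H$ embeds in $\bH\times Q_1\times\dots\times Q_r$.

Choose $m_j\in M_j\setminus\{1\}$ so that, for $i\ne j$, no compatible isomorphism $Q_i\to Q_j$ takes $m_i$ to $m_j$. In the semisimple case this is possible because the compatible isomorphisms form a groupoid and $n_j\le\omega_j-1$.

Let $G=\langle H,\underline z\mid\Sigma\rangle$ be finitely presented over its verbally closed subgroup $H$. Choose a finitely generated subgroup $H_1\le H$ that contains $K$ and the coefficients of $\Sigma$ and satisfies $H=H_1C_H(K)$. Let a free group $F$ of finite rank map onto $G_1=\langle H_1,\underline z\rangle\le G$. Each $M_j$ is a minimal normal subgroup of $H_1$, and $H_1$ maps onto $Q_j$.

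By Lemma~\ref{support}b), choose a word $v_i\in F$ with image $m_i$ that is killed by all homomorphisms from $F$ to $Q_1,\dots,Q_r$ that are not $M_i$-essential. The Lifting Theorem gives $\varphi\colon F\to H$ such that
\[
\varphi(v_1\cdots v_r)=m_1\cdots m_r
\]
and such that, modulo $K$, the map $\varphi$ is induced by a retraction modulo $K$.

Let $\varphi_j\colon F\to Q_j$ be the reduction of $\varphi$. Since $\varphi_j(v_1\cdots v_r)=m_j\ne1$, the map $\varphi_j$ is $M_i$-essential for some $i$. By Lemma~\ref{support}a) and the hypothesis on sections, $\varphi_j$ factors through $G_1$ and induces an isomorphism $Q_i\to Q_j$. In the semisimple case this isomorphism is compatible and takes $m_i$ to $m_j$. So $i=j$ in both cases.

Consequently $\varphi$ induces a homomorphism $G_1\to H$, which we also call $\varphi$. It is injective on every $M_j$, and hence on $K$. It satisfies $\varphi(x)\equiv x\pmod K$ for $x\in H_1$. Thus $\varphi(K)=K$. Since $Z(K)=1$, it fixes $H_1\cap C_H(K)$ pointwise.

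The elements $x$ and $\varphi(x)$ act in the same way on $C_H(K)$. So the formula $\alpha(xc)=\varphi(x)c$, for $x\in H_1$ and $c\in C_H(K)$, defines an endomorphism of $H$. It is bijective on $K$ and on $\bH$, so it is an automorphism. The tuple $\alpha^{-1}\varphi(\underline z)$ solves $\Sigma$ in $H$. Hence $H$ is a retract of $G$.
\end{proof}

\begin{proof}[Proof of part b) of the Statement on semisimple radicals]
Put $P_i=Q_i/M_i$. The group $H$ consists of all tuples $(\bar x,q_1,\dots,q_r)$ in which $q_i$ and $\bar x$ have the same image in $P_i$ for each $i$. Let $I$ be the set of the $n_j$ indices $i$ such that $Q_i$ is compatibly isomorphic to $Q_j$. Identify these groups with $Q_j$ by compatible isomorphisms. Let $A$ be the group of compatible automorphisms of $Q_j$.

Let $h\in H$. Its coordinates $q_i$ with $i\in I$ lie in one coset of $M_j$. The fixed points of $\alpha\in A$ on this coset form either the empty set or a coset of $C_{M_j}(\alpha)$. By Burnside's orbit-counting lemma, $A$ has at most $\omega_j$ orbits on the coset. We construct an endomorphism of $H$ that fixes $h$ and kills some $M_i$ with $i\in I$.
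\begin{itemize}
\item Suppose that $q_i=\alpha(q_l)$ for distinct $i,l\in I$ and some $\alpha\in A$. In each element of $H$, replace the $i$th coordinate by the $\alpha$-image of the $l$th.
\item Otherwise $n_j=\omega_j$, and the $q_i$ represent all the orbits. In this case there is a splitting $\sigma\colon P_j\to Q_j$. Then $q_i=\alpha\sigma(q_iM_j)$ for some $i\in I$ and $\alpha\in A$. In each element of $H$, replace the $i$th coordinate $q$ by $\alpha\sigma(qM_j)$.
\end{itemize}
Since $|I|\ge2$, the group $H$ embeds diagonally in $G=\prod_{i\in I}H/M_i$. We have shown that each $h\in H$ is fixed by some homomorphism $G\to H$. So $H$ is verbally closed in $G$.

Assume that $H$ is algebraically closed in $G$. Lemma~\ref{standard}b) gives equivariant homomorphisms $\rho_i\colon H\to H/M_i\to H^*$ for $i\in I$. Their images commute pairwise, and their product is the identity. By (P), $\rho_i(H)\le K$ for all $i$ except one, say $i_0$.

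For $i\ne i_0$ the subgroup $\rho_i(H)$ is normal in $H$, and each $x\in H$ acts on it as $\rho_i(x)\in K$ does. If this subgroup contained some $M_l$, then $H$ would act on $M_l$ by inner automorphisms. Then $M_l$ would be a direct factor of $H$, contrary to the hypothesis. So $\rho_i$ is trivial. Hence $\rho_{i_0}$ is the identity, although it kills $M_{i_0}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part b) of the Statement on primitive radicals]
Put $L=C_H(M)$. Necessity follows from Lemma~\ref{centre} with $B=M$, since $M\le Z(L)\le C_K(M)=M$.

Conversely, let $L=M\times D$ with $D$ normal in $H$, and put $Q=H/D$. Then $|Q|=|M|\,|H:L|$ and $C_Q(M)=M$. Let $G$ be finitely presented over its verbally closed subgroup $H$. Write $G=F/R$, where $F$ is free of finite rank.

Say that a normal subgroup of $F$ \emph{covers} $M$ if its image in $G$ contains $M$. If $A$ does not cover $M$, then its image meets $H$ in a subgroup of $L$ that intersects $M$ trivially. Therefore
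\begin{equation}\label{index}
|F:AR|\ge|Q|\quad\text{whenever the normal subgroup $A$ does not cover $M$.}
\end{equation}
Call a finite chief factor $X$ of $F$ \emph{large} if it is abelian and $|X|\,|F:C_F(X)|\ge|Q|$, or if it is nonabelian and $|F:C_F(X)|\ge|Q|$. A quotient of $F$ of order less than $|Q|$ has no large chief factors. We need two observations about normal subgroups of finite index in $F$.

(i) \emph{If $R\le A\le B$, and $B$ covers $M$ while $A$ does not, then there is a large chief factor between $A$ and $B$.} Indeed, $M$ embeds $H$-equivariantly in some chief factor $X$ between them. The centraliser of $X$ in $H$ lies in $L$. If $X$ is nonabelian, this centraliser also meets $M$ trivially. In both cases $X$ is large.

(ii) \emph{If $A$ and $B$ cover $M$, and $F/A$ and $F/B$ have no $F$-isomorphic large chief factors, then $A\cap B$ covers $M$.} Otherwise (i) gives a large chief factor between $(A\cap B)R$ and $AR\cap BR$. It occurs in $AR/(A\cap B)R$, which is a quotient of $A/(A\cap B)\cong AB/B$. So it occurs in $F/B$, and by symmetry in $F/A$.

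Each epimorphism $F\to Q$ makes $M$ a simple $F$-module. Call the isomorphism class $\tau$ of this module the \emph{type} of the epimorphism. Let $N_\tau$ be the intersection of the kernels of all epimorphisms of type $\tau$. Let $N'$ be the intersection of the kernels of all non-surjective homomorphisms $F\to Q$. Every large chief factor of $F/N_\tau$ has class $\tau$, and $F/N'$ has none.

By (i), $N'$ covers $M$. By (ii) and induction, so does the intersection of $N'$ with all those $N_\tau$ that cover $M$. Choose $v$ in this intersection with image $m\in M\setminus\{1\}$. The Lifting Theorem gives $\varphi\colon F\to H$ with $\varphi(v)=m$, whose reduction modulo $K$ is induced by a retraction $\rho\colon G\to\bH$ modulo $K$. The reduction $\psi\colon F\to Q$ of $\varphi$ does not kill $v$. So it is an epimorphism, of a type $\tau$ for which $N_\tau$ does not cover $M$.

Put $T=\psi^{-1}(M)$. This is the centraliser in $F$ of the module $\tau$, so $T/N_\tau$ is a direct sum of modules of class $\tau$. Since $|F:T|=|Q|/|M|$, the subgroup $T$ covers $M$ by \eqref{index}. Hence the semisimple module $TR/N_\tau R$ has a maximal submodule $U/N_\tau R$ such that $U$ does not cover $M$. We have
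\[
|F:U|=|F:TR|\,|M|\le|Q| .
\]
By \eqref{index} equality holds. So $R\le U\le T$ and $|T:U|=|M|$.

Regard $U$ and $T$ as subgroups of $G$, and put $J=\ker\rho$. Then $K\cap U\le K\cap L=M$, so $K\cap U=1$. The map $\varphi$ takes the preimage of $J$ into $K$. So the image of $J$ in $G/T\cong Q/M$ has order at most $|K|/|M|$, and $|J:J\cap U|\le|K|$. It follows that $J=K(J\cap U)$. Therefore $G=HJ=H(J\cap U)$, while $H\cap J\cap U=K\cap U=1$. Thus $J\cap U$ is a normal complement to $H$, and $H$ is a retract of $G$.
\end{proof}

\end{document}
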